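\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Inequivalent states of $n$ qubits remain inequivalent as states of $n$ fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SLOCC classes of three fermions with six single particle states are those of three qubits, up to permutations of the qubits. We determine how far this correspondence extends. For every $n$, two $n$-qubit states become equivalent as states of $n$ fermions only if they are already equivalent up to a permutation. This holds for SLOCC and for local unitary equivalence, and it persists when Bogoliubov transformations are allowed. It answers a question of Chen, Djokovi\'c, Grassl and Zeng. More generally we find all local dimensions with this property. For SLOCC and at least three parties they are $2\times\dots\times2\times d$ and $2\times3\times3$, so the property fails for three qutrits. In arbitrary dimensions we describe which SLOCC classes merge. We also classify the three-fermion states containing a singly occupied pair of modes, for any number of single particle states.
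\end{abstract}
\maketitle

\section{Introduction}

A basic task of entanglement theory is to decide when two states are the same resource. For distinguishable constituents the usual notions are equivalence under local unitary (LU) transformations and under stochastic local operations and classical communication (SLOCC) \cite{Dur}. For fermions the corresponding groups are the unitary and the general linear group of the single particle space. The two settings are linked by single occupancy: $n$ fermions, one in each of $n$ groups of modes, behave as $n$ distinguishable particles. The fermionic groups can mix modes belonging to different particles, so they might identify states that are entangled in different ways.

In the simplest case this does not happen. A two-qubit state with amplitudes $\psi_{ij}$ becomes the two-fermion state $\sum\psi_{ij}\,x_i\wedge y_j$, and its Schmidt decomposition becomes the Slater decomposition \cite{Schlie}. The first multipartite case was treated by L\'evay and Vrana \cite{LV}. They showed that three fermions with six single particle states have four SLOCC classes, and that these are the separable, biseparable, W and GHZ classes of three qubits.

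Their result has been extended in two directions. The first is to add modes. Three fermions are classified for up to nine single particle states \cite{VE,SL9}, and Ref.~\cite{SL9} also reviews the older mathematical literature. The second is to study the embedding itself, which was formulated for general systems in Ref.~\cite{VL}. Chen, Djokovi\'c, Grassl and Zeng proved that, up to permutations, it keeps apart the LU classes of three qubits \cite{CDGZ3}, the SLOCC classes of four qubits, and the generic LU classes of four qubits \cite{CDGZ4}. They left open the remaining LU classes and the case of $n$ qubits. Their four-qubit proof uses explicit lists of orbits and invariants, which are not available for general $n$. S\'arosi and L\'evay expected the SLOCC classes of three qutrits to stay apart as well \cite{SL9}. One can also admit Bogoliubov transformations \cite{SLFock,LH}. Gigena {\it et al.} \cite{Gigena} recently gave the resulting hierarchy of classes an operational meaning, and described which classes merge for two parties and for three qubits.

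In this paper we solve the embedding problem for any number of parties and any local dimensions. In Section II we state three theorems. The first lists the dimensions in which no classes merge, for each of the four relevant groups. The second describes the merging when it occurs. The third is an explicit classification of three-fermion states which, for six modes, gives the four classes of Ref.~\cite{LV}. Section III contains the examples showing that the list in the first theorem cannot be enlarged. The remaining proofs are given in Section IV, and Section V contains our conclusions.

\section{The SLOCC classification of single occupancy states}

Let $V={\bf C}^M$ be the single particle space, and $\bigwedge V$ the Fock space with vacuum $|0\rangle$. States are nonzero vectors, taken up to a scalar. We write $c(v)$ for the creation operator of $v\in V$ and $a(\xi)$ for the annihilation operator of $\xi\in V^*$, so that $\{a(\xi),c(v)\}=\xi(v)$. They span the space of field operators ${\cal W}=c(V)\oplus a(V^*)$.

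Four groups will be considered. The first two are the fermionic SLOCC group $GL(V)$ and the fermionic LU group $U(V)$. The other two are the group of invertible Bogoliubov transformations
\begin{equation}
{\cal B}=\{g\in GL({\textstyle\bigwedge}V)\,:\,g{\cal W}g^{-1}={\cal W}\}
\end{equation}
and its subgroup ${\cal B}_u$ of unitary elements, the Gaussian unitaries. The group ${\cal B}$ contains $GL(V)$ and ${\rm Spin}(2M,{\bf C})$, and ${\cal B}_u$ contains $U(V)$.

A {\it format} is a list of dimensions $2\le d_1\le\dots\le d_n$. Given a format, let $V=V_1\oplus\dots\oplus V_n$ be an orthogonal sum with $\dim V_i=d_i$. We embed $V_1\otimes\dots\otimes V_n$ into $\bigwedge^nV$ by the linear map
\begin{equation}
\psi\mapsto P_\psi,\qquad P_{v_1\otimes\dots\otimes v_n}=v_1\wedge\dots\wedge v_n .
\label{embed}
\end{equation}
If $N_i$ counts the particles in $V_i$, the image consists of the vectors with $N_iP=P$ for all $i$.

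The {\it support} of $\psi$ at party $i$ is the range of its $i$th reduced density matrix, and the dimension of the support is the {\it local rank}. We call $\psi$ and $\phi$ {\it SLOCC equivalent up to relabelling} if there are a permutation $\pi$ and linear isomorphisms, from the support of $\phi$ at $j$ onto the support of $\psi$ at $\pi(j)$, which together carry $\phi$ to a multiple of $\psi$. If these maps can be chosen isometric we speak of {\it LU equivalence up to relabelling}. For equal $d_i$ these are the usual equivalences combined with permutations of the parties.

Such a collection of maps extends to an element of $GL(V)$ or $U(V)$, which relates $P_\phi$ to $P_\psi$. We are interested in the converse. A format is {\it faithful} for a group $G$ if $P_\psi\propto gP_\phi$ with $g\in G$ always implies that $\psi$ and $\phi$ are equivalent up to relabelling. Here SLOCC equivalence is meant for $G=GL(V)$ and ${\cal B}$, and LU equivalence for $G=U(V)$ and ${\cal B}_u$. Our main result is the following.

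\medskip
{\it Theorem 1.} Let $n\ge3$.

(a) A format is faithful for $GL(V)$ if and only if it is $(2,\dots,2,d)$ with $d\ge2$, or $(2,3,3)$.

(b) For each of the groups $U(V)$, ${\cal B}$ and ${\cal B}_u$, a format is faithful if and only if it is $(2,\dots,2,d)$ with $d\ge2$.
\medskip

For $d=2$ this answers both questions of Ref.~\cite{CDGZ4}, with no genericity assumption. Every distinction between $n$-qubit states that is invariant under SLOCC and permutations is therefore a distinction between fermionic states. For example, the $287$ fixed types of five qubits and the $4926$ of six qubits found in Ref.~\cite{PRC} remain inequivalent in ten and twelve modes, even under ${\cal B}$.

To describe the other formats, suppose that each $V_i$ is decomposed further as $V_i=\bigoplus_{j=1}^nV_{ij}$, where zero summands are allowed. The $V_i$ are then the rows of a square array, whose columns are $V'_j=\bigoplus_iV_{ij}$. We say that $\psi$ {\it fits} the array if
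\begin{equation}
\psi=\sum_{\sigma\in S_n}\psi_\sigma,\qquad \psi_\sigma\in V_{1\sigma(1)}\otimes\dots\otimes V_{n\sigma(n)} .
\label{fit}
\end{equation}
Such a state also has one particle in each column. Its {\it transpose} is
\begin{equation}
\psi^{T}=\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,\hat\sigma\psi_\sigma\in V'_1\otimes\dots\otimes V'_n,
\label{transpose}
\end{equation}
where $\hat\sigma$ moves the $i$th tensor factor to position $\sigma(i)$.

\medskip
{\it Theorem 2.} In any format, $P_\psi$ and $P_\phi$ are equivalent under $GL(V)$ if and only if $\psi$ fits an array for which there are isomorphisms $V_j\to V'_j$ carrying $\phi$ to a multiple of $\psi^T$. The same holds for $U(V)$, with orthogonal arrays and isometries.
\medskip

Thus a single transposition accounts for every merging of classes under these two groups. Moreover, merging requires a continuous symmetry. Indeed, fix $j$ and let $X_i$ be the projection of $V_i$ onto $V_{ij}$, acting on party $i$. Equation (\ref{fit}) gives $\sum_iX_i\psi=\psi$. Suppose that $\psi$ is an eigenvector of a sum of one-party operators only when each of them is a scalar on the corresponding support. Then each support lies in a single $V_{ij}$, only one $\sigma$ contributes, and transposition is just relabelling.

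Our last theorem concerns three fermions with an arbitrary number $M$ of single particle states. We call $P\in\bigwedge^3V$ a {\it pencil state} if there is a splitting $V=E\oplus V_0$, not necessarily orthogonal, such that $\dim E=2$ and $E$ contains exactly one particle. In a basis $e^1,e^2$ of $E$ this means
\begin{equation}
P=e^1\wedge\omega_1+e^2\wedge\omega_2,\qquad\omega_1,\omega_2\in{\textstyle\bigwedge^2}V_0 .
\end{equation}
In multilinear algebra these belong to the split trivectors \cite{Revoy}. Define the blocks
\begin{align}
K_\ell&=\sum_{k=1}^{\ell}\left(e^1\wedge x_k\wedge y_k+e^2\wedge x_k\wedge y_{k+1}\right),&&\ell\ge1,\\
J_m(u)&=\sum_{k=1}^{m}u\wedge x_k\wedge y_k+\sum_{k=1}^{m-1}u'\wedge x_k\wedge y_{k+1},&&m\ge1,
\end{align}
where $u,u'$ is a basis of $E$. They use $2\ell+1$ and $2m$ independent modes $x_k,y_k$ of $V_0$, respectively. In a sum of blocks each block has its own modes in $V_0$.

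\medskip
{\it Theorem 3.} Every pencil state is $GL(V)$ equivalent to a sum of blocks using at most $M-2$ modes of $V_0$. Two such sums are equivalent if and only if they have the same multiset of indices $\ell$, and their multisets of pairs $(m,[u])$ agree after one projective transformation of the line ${\bf P}(E)$. There is exactly one exception: the state $K_1$ is also equivalent to the state $J_1(u)+J_1(u)$.
\medskip

The blocks come from Kronecker's theory of matrix pencils, which was applied to distinguishable particles in Ref.~\cite{CMS}. What has to be proved is that they do not depend on the choice of the splitting.

For $M=6$ every state is a pencil state, as one sees from the representatives of Ref.~\cite{LV}. The sums using at most four modes of $V_0$ are
\begin{equation}
J_1(e^1),\qquad K_1\simeq J_1(e^1)+J_1(e^1),\qquad J_2(e^1),\qquad J_1(e^1)+J_1(e^2).
\end{equation}
These are the separable, biseparable, W and GHZ classes. For $M\le9$ there are finitely many classes of pencil states. For $M=10$ four blocks $J_1(u_k)$ can occur, and the cross ratio of the four points $[u_k]$, up to reordering, is a continuous invariant.

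\section{The limits of the analogy with qubit systems}

In this section we prove the ``only if'' parts of Theorem 1. Different mode symbols denote orthonormal vectors. Suppose that the modes of a fermionic state can be grouped in two ways, so that in both every term has one particle in each group. We then obtain two states of distinguishable particles. In any format containing both, their images under (\ref{embed}) differ by a permutation of modes. This permutation belongs to all four groups.

{\it Three qutrits.} Take nine modes $e_{ij}$. Reordering each term by columns gives the elementary identity for anticommuting entries
\begin{equation}
\sum_{\sigma\in S_3}{\rm sgn}(\sigma)\,e_{1\sigma(1)}\wedge e_{2\sigma(2)}\wedge e_{3\sigma(3)}
=\sum_{\tau\in S_3}e_{\tau(1)1}\wedge e_{\tau(2)2}\wedge e_{\tau(3)3}.
\end{equation}
Grouping by rows gives the antisymmetric state $\sum{\rm sgn}(\sigma)|\sigma(1)\sigma(2)\sigma(3)\rangle$. Grouping by columns gives the symmetric state $\sum|\tau(1)\tau(2)\tau(3)\rangle$. Contracting any party of the first state with any covector leaves a skew $3\times3$ matrix, which is singular. Contracting a party of the second with $(1,1,1)$ leaves a matrix with zero diagonal and all other entries one, whose determinant is $2$. So the two states are not SLOCC equivalent up to relabelling. Hence $(3,3,3)$ is faithful for none of the groups, contrary to the expectation of Ref.~\cite{SL9}.

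{\it The format $(2,3,4)$.} Consider
\begin{equation}
P=\sum_{i,j=0}^1t_i\,x_i\wedge y_j\wedge z_{ij},\qquad t_0=1,\quad t_1=2 .
\label{ex}
\end{equation}
It is singly occupied for each of the groupings
\begin{align}
&\{x_0,x_1\},\quad\{y_0,y_1\},\quad\{z_{00},z_{01},z_{10},z_{11}\},\label{g1}\\
&\{x_0,x_1\},\quad\{y_0,z_{01},z_{11}\},\quad\{y_1,z_{00},z_{10}\},\label{g2}\\
&\{y_0,y_1\},\quad\{x_0,z_{10},z_{11}\},\quad\{x_1,z_{00},z_{01}\}.\label{g3}
\end{align}
Any two terms differ in at least two modes. The one-party density matrices are therefore diagonal, and the local ranks are the sizes of the groups. The groupings (\ref{g1}) and (\ref{g2}) give local ranks $(2,2,4)$ and $(2,3,3)$. Both states lie in the format $(2,3,4)$, which is thus faithful for none of the groups.

{\it The format $(2,2,3,3)$.} Take $\sum_{i,j}w_i\wedge x_i\wedge y_j\wedge z_{ij}$, and add the group $\{w_0,w_1\}$ to (\ref{g2}) and to (\ref{g3}). Both states have local ranks $(2,2,3,3)$. The joint density matrix of the two qubits has rank two in the first case and rank four in the second. So this format is also faithful for none of the groups.

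{\it The format $(2,3,3)$.} For the state (\ref{ex}) the normalized density matrix of the qubit has spectrum $(1/5,4/5)$ in the grouping (\ref{g2}), and $(1/2,1/2)$ in the grouping (\ref{g3}). The other local ranks are three, so the format is not faithful for $U(V)$ or ${\cal B}_u$.

For ${\cal B}$ start from $z\wedge\sum_{k=1}^3x_k\wedge y_k$, with $z\in V_1$, $x_k\in V_2$ and $y_k\in V_3$. The local ranks are $(1,3,3)$. The product of the four Majorana operators $c+a$ of the modes $z,y_1,y_2,y_3$ belongs to ${\cal B}$. It reverses the occupation of these modes and gives
\begin{equation}
\pm x_1\wedge y_2\wedge y_3\pm y_1\wedge x_2\wedge y_3\pm y_1\wedge y_2\wedge x_3 .
\end{equation}
After a permutation of modes taking $x_k,y_k$ into $V_k$, this is a W state, with local ranks $(2,2,2)$. So $(2,3,3)$ is not faithful for ${\cal B}$ either.

The examples in $(2,3,4)$ and $(2,2,3,3)$ persist when local spaces are enlarged or unentangled parties are added, since the same ranks distinguish them. Now let $d_{n-1}\ge3$. If $n\ge4$ the format contains $(2,2,3,3)$. If $n=3$ it contains $(2,3,4)$, or equals $(3,3,3)$ or $(2,3,3)$. This proves the ``only if'' parts of Theorem 1.

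\section{Maximal tori and matrix pencils}

Single occupancy is a symmetry: the torus $T=\{\exp(i\sum_j\theta_jN_j)\}\subset U(V)$ fixes the ray of every $P_\psi$. We compare two such symmetries of one state by a conjugation inside its stabilizer. This device is standard in the theory of transformation groups, see for example Ref.~\cite{LR}.

We need two facts about Lie groups \cite{Iwasawa,Hochschild}. A connected Lie group has a compact connected subgroup into which every compact subgroup can be conjugated. In a compact connected Lie group every torus can be conjugated into a fixed maximal torus.

\medskip
{\it Lemma.} Let $G$ be one of the four groups, and let $T\subset G$ be a compact torus fixing the rays of both $P$ and $Q$. If $P\propto gQ$ for some $g\in G$, then $g$ can be chosen so that $gTg^{-1}$ commutes with $T$ elementwise.

{\it Proof.} Let $H$ be the identity component of the stabilizer in $G$ of the ray of $P$. It is a connected Lie group containing $T$ and $T'=gTg^{-1}$. By the two facts there are $h_1,h_2\in H$ such that $h_1Th_1^{-1}$ and $h_2T'h_2^{-1}$ lie in one torus. Replace $g$ by $h_1^{-1}h_2g$. $\square$

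\medskip
{\it Proof of Theorem 2.} For an array with columns $V'_j$, let $P'$ denote the embedding (\ref{embed}) of $V'_1\otimes\dots\otimes V'_n$. If $\psi$ fits the array, reordering the wedge products gives $P_\psi=P'_{\psi^T}$. If $g\in GL(V)$ maps each $V_j$ onto $V'_j$, then $gP_\phi=P'_{(g\otimes\dots\otimes g)\phi}$. These two identities prove sufficiency.

Conversely let $P_\psi\propto gP_\phi$, with $g$ as in the Lemma. The projections $p_i$ onto the $V_i$ commute with the projections $gp_jg^{-1}$. Hence the spaces $V_{ij}=V_i\cap gV_j$ form an array with columns $V'_j=gV_j$, which is orthogonal if $g$ is unitary. Since $P_\psi\propto gP_\phi$ has one particle in each column, $\psi$ fits the array. The two identities and the injectivity of $P'$ give $(g\otimes\dots\otimes g)\phi\propto\psi^T$. $\square$

\medskip
{\it Proof of Theorem 1 for the formats $(2,\dots,2,d)$.} It is enough to treat ${\cal B}$ and ${\cal B}_u$, which contain the other two groups. Let $P_\psi\propto gP_\phi$. By the Lemma we may assume that the $N_i$ commute with the operators $N'_j=gN_jg^{-1}$.

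{\it Step 1: a common basis of modes.} The joint eigenspaces of the maps $[N_i,\cdot\,]$ on ${\cal W}$ are ${\cal W}_i^+=c(V_i)$ and ${\cal W}_i^-=a(V_i^*)$. Those of the maps $[N'_j,\cdot\,]$ are $g{\cal W}_j^\pm g^{-1}$. The two families commute. So every $V_i$ has a basis of vectors $e$ such that
\begin{equation}
c_e\equiv c(e)\in g{\cal W}_j^{\pm}g^{-1}
\end{equation}
for some $j$ and some sign, depending on $e$. We call $i$ the {\it row} and $j$ the {\it column} of the mode $e$. Let $F$ be the set of modes with the minus sign. If $g$ is unitary, the eigenspaces of each family are mutually orthogonal in the Hilbert--Schmidt product, and we take the basis orthonormal.

Let $a_e$ be the annihilation operators of the dual basis. The maps $[N'_j,\cdot\,]$ preserve $a(V^*)$ and are skew with respect to the anticommutator. Hence $a_e\in g{\cal W}_j^{\mp}g^{-1}$, where $j$ is the column of $e$. Put
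\begin{equation}
(c'_e,a'_e)=\begin{cases}(c_e,a_e),&e\notin F,\\ (a_e,c_e),&e\in F.\end{cases}
\end{equation}
The $c'_e$ of column $j$ form a basis of $g{\cal W}_j^+g^{-1}$. Thus $c'_e=g\,c(\tilde e)g^{-1}$, where the vectors $\tilde e$ of column $j$ form a basis of $V_j$, orthonormal if $g$ is unitary. All the $a'_e$ annihilate $g|0\rangle$, so $g|0\rangle=\lambda\prod_{e\in F}c_e|0\rangle$ with $\lambda\ne0$ and the product in a fixed order. If $k_j$ is a mode of column $j$ for each $j$, it follows that
\begin{equation}
g\,(\tilde k_1\wedge\dots\wedge\tilde k_n)=\lambda\,c'_{k_1}\cdots c'_{k_n}\prod_{e\in F}c_e|0\rangle .
\label{monomial}
\end{equation}
This is $\pm\lambda$ times a Slater determinant in the modes $e$. Denote its occupation numbers by $\nu_e$, and put $\nu'_e=\nu_e$ for $e\notin F$ and $\nu'_e=1-\nu_e$ for $e\in F$. Then $\nu'_e=1$ precisely for $e=k_1,\dots,k_n$. In particular, different choices of $(k_1,\dots,k_n)$ give different determinants.

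Let $S$ be the set of determinants occurring in $P_\psi\propto gP_\phi$. For each $s\in S$, row $i$ has exactly one mode $r_i(s)$ with $\nu_e(s)=1$, and column $j$ has exactly one mode $k_j(s)$ with $\nu'_e(s)=1$. We can therefore write
\begin{equation}
\psi=\sum_{s\in S}\psi_s\,r_1(s)\otimes\dots\otimes r_n(s),\qquad
\phi=\sum_{s\in S}\phi_s\,\tilde k_1(s)\otimes\dots\otimes\tilde k_n(s).
\end{equation}
By (\ref{monomial}) we have $\psi_s=\mu\,\eta(s)\phi_s$, with a constant $\mu\neq0$ and signs $\eta(s)$ defined by
\begin{equation}
c'_{k_1(s)}\cdots c'_{k_n(s)}\prod_{e\in F}c_e|0\rangle=\eta(s)\,c_{r_1(s)}\cdots c_{r_n(s)}|0\rangle .
\label{sign}
\end{equation}

{\it Step 2: matching rows with columns.} Let $R_i$ be the partition of $S$ into the level sets of $r_i$, and $C_j$ the partition into the level sets of $k_j$. They have at most $d_i$ and $d_j$ classes, respectively. Call a row or column {\it trivial}, {\it binary} or {\it large} if its partition has one, two or more than two classes. In our format there is at most one large row and at most one large column.

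Call a mode {\it active} if $\nu_e$ is not constant on $S$. An active mode divides $S$ into two nonempty parts. This unordered bipartition $\beta_e$ is the same whether we use $\nu_e$ or $\nu'_e$. For any bipartition $\beta$ let $m(\beta)$ be the number of active modes with $\beta_e=\beta$. We count these modes row by row.
\begin{itemize}
\item A trivial row has no active modes.
\item A binary row has two active modes, both with $\beta_e=R_i$.
\item A large row has one active mode for each class $A\in R_i$, with $\beta_e=\{A,S\setminus A\}$. These bipartitions are distinct, because there are at least three classes. Their common refinement is $R_i$.
\end{itemize}
Consequently a large row exists exactly when some $m(\beta)$ is odd, and its partition is then the common refinement of all $\beta$ with odd $m(\beta)$. The number of binary rows with $R_i=\beta$ is $\lfloor m(\beta)/2\rfloor$. All other rows are trivial.

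The function $m$ thus determines the multiset $\{R_1,\dots,R_n\}$. Counting column by column, it determines $\{C_1,\dots,C_n\}$ by the same rule. Hence there is a permutation $\pi$ with $C_j=R_{\pi(j)}$ for all $j$, and
\begin{equation}
\tilde k_j(s)\mapsto r_{\pi(j)}(s),\qquad s\in S,
\label{local}
\end{equation}
is a well defined bijection between two sets of basis vectors. The linear maps (\ref{local}), which are isometric if $g$ is unitary, carry $\phi$ to $\sum_s\phi_s\,r_1(s)\otimes\dots\otimes r_n(s)$. It remains to produce the signs $\eta(s)$ by local operators.

{\it Step 3: the signs are local.} Form a graph whose vertices are the nontrivial rows and columns. Each active mode is an edge joining its row to its column. Divide the modes into sets $\Gamma$, one for each connected component and one for all the inactive modes. The set containing $r_i(s)$ does not depend on $s$, and the same is true of $k_j(s)$.

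Sort the operators on both sides of (\ref{sign}) according to these sets, keeping their order within each set. This costs a sign independent of $s$. The two monomials belonging to a set $\Gamma$, applied to the vacuum, give the same vector up to a sign $\eta_\Gamma(s)$. This sign depends only on the occupation numbers in $\Gamma$. Monomials from different sets commute up to signs fixed by their lengths, and the lengths do not depend on $s$. Therefore
\begin{equation}
\eta(s)=\pm\prod_\Gamma\eta_\Gamma(s),
\end{equation}
with a constant overall sign. The factor of the inactive modes is constant as well.

Now let $\Gamma$ be a component. The two edges at a binary vertex have the same $\beta_e$. If all vertices of $\Gamma$ are binary, all its edges have the same $\beta_e$, and all occupation numbers in $\Gamma$ are functions of $r_i(s)$ for any row $i$ of $\Gamma$. Otherwise every edge of $\Gamma$ is linked, through binary vertices, to an edge at the large row or the large column. These two have the same partition, so all occupation numbers in $\Gamma$ are functions of $r_i(s)$ for the large row $i$.

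In both cases $\eta_\Gamma(s)$ is a function of a single $r_i(s)$. It is thus implemented by a diagonal operator on $V_i$ with entries $\pm1$. Composing these operators with (\ref{local}) carries $\phi$ to a multiple of $\psi$. Restricting to the supports gives the required equivalence. $\square$

\medskip
This proof also covers mixed states. In the Lemma one uses the stabilizer of the density operator up to scale, and for $S$ one takes all determinants occurring in vectors of its range. The local maps constructed above depend on $S$ and not on the amplitudes, so they reproduce $g$, up to one scalar, on the whole range.

For the remaining statements we recall Kronecker's theorem \cite{Gantmacher}. Under invertible row and column operations, a pencil of complex matrices is a direct sum of zero rows and columns, blocks $L_\ell$ of size $\ell\times(\ell+1)$ with $\ell\ge1$, their transposes $L_\ell^T$, and square Jordan blocks labelled by a size and a point of the projective line. The summands are unique up to order. The version for skew matrices under congruence \cite{Thompson} says that each element of $E\otimes\bigwedge^2V_0$ is $GL(V_0)$ equivalent to a sum of blocks $K_\ell$ and $J_m(u)$, and that the multisets of the $\ell$ and the $(m,[u])$ are complete invariants. The group $GL(E)$ preserves the sizes and moves the points $[u]$ projectively.

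\medskip
{\it Proof of Theorem 3.} All splittings $V=E\oplus V_0$ are related by $GL(V)$, so we fix an orthogonal one. By the result just quoted, the block data classify its pencil states under $GL(E)\times GL(V_0)$. Let $P$ and $Q$ be two of these states with $P\propto gQ$ and $g\in GL(V)$. Let $p$ be the projection onto $E$. The Lemma, applied to the circle generated by the number operator of $E$, lets us assume that $p$ commutes with $q=gpg^{-1}$.

Suppose that we find $h\in GL(V)$ with $hP=P$ and $hqh^{-1}=p$. Then $hg$ lies in $GL(E)\times GL(V_0)$ and carries $Q$ to a multiple of $P$, so the block data agree. Put $E'=gE$ and $V_{00}=\ker p\cap\ker q$. The state $P$ has one particle in $E$ and one in $E'$. There are three cases.

If $pq$ has rank two, then $p=q$ and we take $h=1$.

If $pq$ has rank one, choose joint eigenvectors with $E=\langle v,x\rangle$ and $E'=\langle v,y\rangle$. Then $P=v\wedge\omega+x\wedge y\wedge w$ with $\omega\in\bigwedge^2V_{00}$ and $w\in V_{00}$. We take $h:x\mapsto y$, $y\mapsto-x$, fixing $v$ and $V_{00}$.

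If $pq=0$, then $P=\sum_tX_t\wedge w_t$ with independent $X_t\in E\wedge E'$ and independent $w_t\in V_{00}$. Identify $E\wedge E'$ with the $2\times2$ matrices, and let $\Lambda$ be the span of the $X_t$. The determinant is a nondegenerate quadratic form on these matrices, with polarization $b(X,Y)=\det(X+Y)-\det X-\det Y$. Suppose that $\Lambda$ or its $b$-orthogonal space $\Lambda^\perp$ contains an invertible matrix $Y$. Then $\Lambda$ is preserved by the reflection
\begin{equation}
X\mapsto X-\frac{b(X,Y)}{\det Y}\,Y=-\frac{YX^\sharp Y}{\det Y}.
\end{equation}
Here $X^\sharp$ is the adjugate, and the equality follows from $YX^\sharp+XY^\sharp=b(X,Y)I$. We have $X^\sharp=\epsilon X^T\epsilon^{-1}$, with $\epsilon$ the standard skew matrix. The reflection therefore has the form $X\mapsto AX^TB$ with $A,B$ invertible, and is induced by a linear map $h$ exchanging $E$ and $E'$. The $hX_t$ form another basis of $\Lambda$. Define $h$ on $V_{00}$ so that it makes the contragredient change of the $w_t$. Then $hP=P$ and $hqh^{-1}=p$.

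If there is no such $Y$, both $\Lambda$ and $\Lambda^\perp$ are totally isotropic, so both have dimension two. A plane of singular $2\times2$ matrices is of the form $E\wedge v'$ or $v\wedge E'$. Then $P$ is $K_1$ with respect to one of the two splittings, and $J_1(u)+J_1(u)$ with respect to the other. This is the stated exception. It does occur, since both states have the form $v_1\wedge(v_2\wedge v_3+v_4\wedge v_5)$ with independent $v_i$. $\square$

\medskip
{\it Proof of Theorem 1 for the format $(2,3,3)$ and the group $GL(V)$.} A state $\psi$ is a pencil of $3\times3$ matrices, and $P_\psi$ is a pencil state with $E=V_1$. The Jordan blocks of $\psi$ give the blocks $J_m(u)$, while $L_\ell$ and $L_\ell^T$ both give $K_\ell$. A $3\times3$ pencil either contains at most one nonsquare block of these types, or equals $L_1\oplus L_1^T$. Jordan blocks are equivalent to their transposes. Hence the block data of $P_\psi$ determine $\psi$ up to SLOCC and transposition of the whole pencil, which is the exchange of the two qutrits.

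By Theorem 3 only the exceptional pair $K_1$ and $J_1(u)+J_1(u)$ is left to check. Each comes from a two-party state of Schmidt rank two with the third party unentangled, and all such states are SLOCC equivalent up to relabelling. This completes the proof of Theorem 1. $\square$

\section{Conclusions}

The distinction between the W and GHZ classes of three fermions is the first case of a general fact. For any number of qubits, with one further party of any dimension, the fermionic SLOCC, LU and Bogoliubov groups identify no states beyond those related by the corresponding local operations and relabelling. For three or more parties the only other case is that of a qubit and two qutrits under the fermionic SLOCC group. In all formats, the identifications made by $GL(V)$ and $U(V)$ come from exchanging the rows and columns of an array of modes. The same method classifies the three-fermion pencil states for any number of single particle states.

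These results do not classify all fermionic states. For $n\ge4$ there are orbits in $\bigwedge^n{\bf C}^{2n}$ containing no single occupancy state \cite{CDGZ4,CCDZ}, and for more than six modes the pencil states are special. Two questions seem accessible by the present method. One is to find the faithful formats when several fermions are allowed in each group of modes, as in Ref.~\cite{VL}. The other is to determine how many classes of distinguishable particles can merge into one fermionic class in a given format.

\end{document}
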